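\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\step}[1]{\textit{(#1)}.}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\begin{document}

\title{Sphericity in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
An elementary proof is given of Wedhorn's theorem that sphericity is an open
and constructible condition in flat families, and an open and closed condition
for flat subgroup schemes. Closedness is deduced from the Cartan decomposition.
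Neither the deformation theorem of Knop and R\"ohrle nor the theorems of
Anantharaman, Sumihiro, and Seshadri on which it rests are used.

%==================================================================

\section*{Introduction}

Let $G$ be a reductive group scheme over a scheme $S$ and let $\bar s$ be a
geometric point of $S$. A normal $G_{\bar s}$-variety is \emph{spherical} if it
contains an open orbit of a Borel subgroup. We give a new proof of the following
result of Wedhorn (\cite[Corollary~3.3 and Theorem~4.3]{We}; here
Corollary~\ref{Open} and Theorem~\ref{Closed}).

\begin{introtheorem}
Let $S$ be any scheme and let $G$ be a reductive group scheme over $S$.
\begin{enumerate}
\item
Let $G$ act on a separated flat algebraic space $X$ of finite presentation over
$S$ whose geometric fibers are normal and integral. Then the set of $s \in S$
for which $X_{\bar s}$ is spherical is open and constructible.
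\item
Let $H$ be a subgroup scheme of $G$, flat and of finite presentation over $S$.
Then the set of $s \in S$ for which $G_{\bar s}/H_{\bar s}$ is spherical is open
and closed.
\end{enumerate}
\end{introtheorem}

The difficult assertion is the closedness in (2). Wedhorn reduces it to the case
of a discrete valuation ring, where it is a theorem of Knop and R\"ohrle
(\cite[Theorem~3.4]{KR1}, recently used again in \cite{KR2}). Their proof, the
only one that we know of, combines three substantial theorems. By Anantharaman
\cite{An} the quotient $G/H$ is a scheme. By Sumihiro \cite{Su} it embeds
equivariantly into a projective space. By Seshadri's geometric reductivity over
a base \cite{Se}, powers of Borel semi-invariants on the special fiber of the
affine cone lift to semi-invariants on the whole cone.

Here we lift points instead of semi-invariants. Two general points of the
special fiber lift to points in the open Borel orbit of the generic fiber. The
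element of the Borel subgroup that joins the two lifts need not be integral, but
its Cartan decomposition shows that Borel-invariant rational functions cannot
separate the two reductions (Proposition~\ref{Key}). This replaces Seshadri's
theorem. The argument only involves the orbit of one vector in a representation.
Chevalley's construction provides that vector, so no quotient over the base is
formed and the other two theorems are not needed either. For (1) we replace the
study of dimensions of stabilizers in \cite{We} by the openness of a flat locus.

Beyond general scheme theory and the basic structure of split reductive groups,
the only result that we quote is Rosenlicht's theorem \cite{Ro}, in this form:
\emph{if a connected linear algebraic group over an algebraically closed field
acts on an irreducible variety and all invariant rational functions are
constant, then it has an open orbit.} The Cartan decomposition and two further
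classical lemmas are proved in the appendix, each in a paragraph or two.

Several ideas are borrowed. The passage to a cone, the use of Rosenlicht's
theorem, and the conversion of semi-invariants into $G$-invariants on a product
all occur in \cite[\S3]{KR1}. Lemma~\ref{Meet} is a version of the argument by
which Mumford proves his numerical criterion (\cite[Chapter~2, \S1]{GIT}); see
\cite{AHH} for the related notion of S-completeness. Our contribution is the
observation that this lemma makes it unnecessary to lift semi-invariants.

\tableofcontents

\bigskip

\noindent\textbf{Notation}

\smallskip

\noindent\textit{Fibers}.
For $s \in S$ we let $\bar s$ be the spectrum of an algebraic closure of
$\kappa(s)$. A geometric fiber $X_{\bar s}$ in (1) is a priori an algebraic
space. As in the proof of \cite[Corollary~3.3]{We}, it counts as spherical if it
has an open Borel orbit; its representability by a scheme is not discussed. Over
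an algebraically closed field, orbits are identified with their sets of rational
points.

\smallskip

\noindent\textit{Constructible Sets}.
Constructibility is understood locally on $S$. Thus an open subset is
constructible if and only if it meets every affine open subset in a
quasi-compact set.

\smallskip

\noindent\textit{Group Schemes}.
Reductive group schemes have connected fibers. They are split locally for the
\'etale topology (\cite[Exp.~XXII, \S2]{SGA3}). A subgroup scheme is given by a
monomorphism $H \to G$, which we do not require to be a closed immersion. Over a
field it always is one.

%------------------------------------------------------------------

\section{Openness of sphericity}

Let $S$ be a scheme.

\begin{lemma}\label{Flat}
Let $a\colon Y \to Z$ be a morphism between flat algebraic spaces of finite
presentation over $S$. Let $D(a)$ be the set of $s \in S$ such that $a_s$ is
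flat at some point of $Y_s$. Then $D(a)$ is open and constructible, and its
formation commutes with every base change $S' \to S$.
\end{lemma}

\begin{proof}
The last assertion holds because flatness at a point is unaffected by extension
of the base field. Assume that $S$ is affine. The set $D(a)$ does not change if
we replace $Z$ by an affine \'etale cover $Z'$ and $Y$ by an affine \'etale
cover of $Y \times_Z Z'$. Then $a$ comes by base change from a morphism between
flat schemes of finite type over a noetherian affine scheme
(\cite[IV, (8.8.2), (11.2.6)]{EGA}). So we may assume that $S$ is noetherian,
and only openness has to be shown. By the fiber criterion of flatness, $D(a)$ is
the image in $S$ of the flat locus of $a$. This locus is open, and $Y \to S$ is
an open map (\cite[IV, (11.3.10), (11.1.1), (2.4.6)]{EGA}).
\end{proof}

\begin{theorem}\label{OpenOrbit}
Let $A$ be a group scheme acting on an algebraic space $X$, both flat and of
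finite presentation over $S$. Suppose that the geometric fibers of $X$ are
integral. Then the set of $s \in S$ such that $A_{\bar s}$ has an open orbit in
$X_{\bar s}$ is open and constructible, and its formation commutes with base
change.
\end{theorem}

\begin{proof}
We show that this set is $D(a)$ for
\[
a\colon A \times_S X \to X \times_S X, \qquad (g,x) \mapsto (gx,x).
\]
For this we may assume that $S = \bar s$. If $O$ is an open orbit, then the
image of $a$ contains the dense subset $O \times O$ of the integral space
$X \times X$. Hence $a$ is flat at some point by generic flatness
(\cite[Tag~06QS]{Stacks}). Conversely, if $a$ is flat at some point, then its
image contains a non-empty open subset. If $(y,x)$ is a rational point of this
subset, then the orbit of $x$ contains a neighborhood of $y$ and is therefore
open.
\end{proof}

\begin{corollary}\label{Open}
Let a reductive group scheme $G$ over $S$ act on a separated flat algebraic
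space $X$ of finite presentation with normal and integral geometric fibers. Then
the set of $s \in S$ for which $X_{\bar s}$ is spherical is open and
constructible. A morphism $S' \to S$ factors through it if and only if all
geometric fibers of $X_{S'}$ are spherical.
\end{corollary}

\begin{proof}
The assertions are local for the \'etale topology on $S$. So we may choose a
Borel subgroup $B$ of $G$ and take $A = B$ in Theorem~\ref{OpenOrbit}.
\end{proof}

%------------------------------------------------------------------

\section{Specialization of spherical orbits}\label{ORBITS}

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$,
algebraically closed residue field $k$, and field of fractions $K$. Let $K^a$ be
an algebraic closure of $K$. Reduction modulo $\pi$ is denoted by a bar.

Let $G$ be a split reductive group scheme over $R$ with opposite Borel subgroups
$B = TU$ and $B^- = TU^-$. We identify the characters of $T$, of $B$, and of
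$B_k$. The big cell $\Omega \cong U^- \times T \times U$ is open in $G$, and it
is also an open subscheme of an affine space $\mathbb{A}^d_R$. A
\emph{$G$-lattice} is a representation of $G$ on a free $R$-module of finite
rank.

\begin{lemma}\label{Meet}
Let $W$ be a $G$-lattice and let $w,w' \in W$ be conjugate under $G(K)$. Then
the closures of $G(k)\bar w$ and $G(k)\bar w'$ in $W_k$ meet.
\end{lemma}

\begin{proof}
We may move $w$ and $w'$ by elements of $G(R)$. By the Cartan decomposition
(Lemma~\ref{Cartan}) we may therefore assume that $w' = \lambda(\pi)w$ for a
cocharacter $\lambda$ of $T$. Let $W = \bigoplus_i W_i$ be the weight
decomposition for $\lambda$. The components satisfy $w'_i = \pi^i w_i$. Hence
$\bar w_i = 0$ for $i < 0$ and $\bar w'_i = 0$ for $i > 0$, and
\[
\lim_{t \to 0}\lambda(t)\bar w = \bar w_0 = \bar w'_0
= \lim_{t \to \infty}\lambda(t)\bar w'. \qedhere
\]
\end{proof}

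Thus $G_k$-invariant functions do not separate $\bar w$ and $\bar w'$. We pass
from $G$ to $B$ by adding a highest weight vector to both points.

\begin{proposition}\label{Key}
Let $V$ be a $G$-lattice, let $Z \subseteq V_k$ be a closed $G_k$-stable
subvariety, and let $\mu$ be a character of $B$. Let $f_1,f_2 \in k[Z]$ satisfy
\begin{equation}\label{Semi}
f_i(b^{-1}z) = \mu(b)f_i(z) \qquad\text{for all $b \in B(k)$ and $z \in Z$}.
\end{equation}
Let $x,y \in V$ be conjugate under $B(K^a)$. If $\bar x$ and $\bar y$ lie in $Z$
and $f_2$ vanishes at neither of them, then
$(f_1/f_2)(\bar x) = (f_1/f_2)(\bar y)$.
\end{proposition}

\begin{proof}
For $C = R$ or $C = k$ consider the module
\begin{equation}\label{Sections}
\Gamma_C(\mu) := \{\,a \in C[G] \;;\;
a(gb) = \mu(b)a(g) \text{ on } G_C \times B_C\,\},
\end{equation}
on which $G_C$ acts by $(g\cdot a)(g') = a(g^{-1}g')$. The character $\mu$ is
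dominant, being the weight of the $B_k$-eigenvector $f_2$ in the $G_k$-module
$k[Z]$. Replacing $(f_1,f_2,\mu)$ by $(f_1f_2^{n-1},f_2^n,n\mu)$ for large $n$,
we may assume that $\Gamma_R(\mu)$ is a $G$-lattice with reduction
$\Gamma_k(\mu)$ (Lemma~\ref{Serre}). Let $E$ be the dual lattice and let
$e \in E$ be evaluation at $1$. Then $B$ acts on $e$ through $\mu$.

By \eqref{Semi}, the function $(g,z) \mapsto f_i(g^{-1}z)$ lies in
$\Gamma_k(\mu) \otimes_k k[Z]$. It is invariant under the diagonal action of
$G_k$. In other words, it is a $G_k$-invariant regular function $F_i$ on
$E_k \times Z$ which is linear in the first variable, and
$F_i(\bar e,z) = f_i(z)$.

The integral closure of $R$ in a finite extension of $K$ is again a complete
discrete valuation ring with residue field $k$. So we may assume that $y = bx$
with $b \in B(K)$. Exchanging $x$ and $y$ if necessary, we may also assume that
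$c := \mu(b)$ lies in $R$. Then both $(e,x)$ and $b(e,x) = (ce,y)$ belong to the
$G$-lattice $E \oplus V$. By Lemma~\ref{Meet} the orbit closures of their
reductions meet, and these closures are contained in $E_k \times Z$. Therefore
\[
f_i(\bar x) = F_i(\bar e,\bar x) = F_i(\bar c\bar e,\bar y) = \bar c f_i(\bar y),
\qquad i = 1,2.
\]
Dividing the first of these two equations by the second gives the claim.
\end{proof}

\begin{theorem}\label{Orbit}
Let $V$ be a $G$-lattice and let $v \in V$. If the orbit $G(K^a)v$ is spherical,
then so is the orbit $G(k)\bar v$.
\end{theorem}

\begin{proof}
Let $Z$ be the closure of $G(k)\bar v$ in $V_k$. By Rosenlicht's theorem it is
enough to prove that every $B_k$-invariant $\varphi \in k(Z)$ is constant. The
ideal of all $f \in k[Z]$ with $f\varphi \in k[Z]$ is non-zero and $B_k$-stable,
so it contains a $B_k$-eigenvector $f_2$ by the Lie--Kolchin theorem. Then $f_2$
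and $f_1 := f_2\varphi$ satisfy \eqref{Semi} for some $\mu$.

Let $\gamma_1,\gamma_2 \in \Omega(k)$ with $f_2(\gamma_j\bar v) \neq 0$ for
$j = 1,2$. The lifts of $\gamma_j$ to $\Omega(R)$ form a coset of $\pi R^d$ in
$R^d$. This is a product of infinite sets and hence Zariski dense in
$\Omega(K^a)$, and so in $G(K^a)$. Thus there are lifts $g_j$ of $\gamma_j$ such
that $g_1v$ and $g_2v$ lie in the open $B(K^a)$-orbit of $G(K^a)v$.
Proposition~\ref{Key} gives $\varphi(\gamma_1\bar v) = \varphi(\gamma_2\bar v)$.
So $\varphi$ is constant on a dense subset of $Z$.
\end{proof}

%------------------------------------------------------------------

\section{Closedness of sphericity for subgroups}

We return to a reductive group scheme $G$ over an arbitrary scheme $S$. For a
subgroup scheme $H$ that is flat and of finite presentation over $S$, let
$\Sph_G(H)$ be the set of $s \in S$ for which $G_{\bar s}/H_{\bar s}$ is
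spherical. The condition means that some double coset of a Borel subgroup and
$H_{\bar s}$ is dense, or equivalently open, in $G_{\bar s}$.

\begin{theorem}\label{Closed}
The subset $\Sph_G(H)$ of $S$ is open and closed.
\end{theorem}

\begin{proof}
\step{i}
Working locally for the \'etale topology, we assume that $S$ is affine and that
$G$ is split, with Borel subgroup $B$. Theorem~\ref{OpenOrbit} for the action of
$B \times_S H$ on $G$ shows that $\Sph_G(H)$ is open and that its formation
commutes with base change.

By \cite[IV, (8.8.2), (8.10.5), (11.2.6)]{EGA} we may now assume that $S$ is
noetherian. It then remains to see that $\Sph_G(H)$ is stable under
specialization. Every specialization in $S$ is realized by a discrete valuation
ring, which we may take to be complete with algebraically closed residue field
(\cite[II, (7.1.9) and $0_{\mathrm{III}}$, (10.3.1)]{EGA}). So let $S = \Spec R$
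as in Section~\ref{ORBITS} and suppose that a double coset $B(K^a)g_0H(K^a)$ is
dense in $G(K^a)$. We have to find a dense double coset in $G(k)$.

\step{ii}
We may assume that $H$ is closed. Indeed, the schematic closure $H'$ of $H_K$ in
$G$ is a flat closed subgroup scheme which contains $H$ and has the same generic
fiber. By flatness, $H_k$ and $H'_k$ both have dimension $\dim H_K$. Hence a
dense double coset $B(k)\gamma H'(k)$ is a finite union of double cosets of
$B(k)$ and $H(k)$, and one of these is dense.

\step{iii}
Choose a $G$-lattice $V$ and $v \in V$ as in Chevalley's
Lemma~\ref{Chevalley}. Let $G' := G \times \GG_m$ act on $V$, the second factor
by scalars, and put $B' := B \times \GG_m$. As $H(K^a)$ stabilizes the line
through $v$, the orbit
\[
B'(K^a)g_0v = (K^a)^{\times}B(K^a)g_0H(K^a)v
\]
is dense in $G'(K^a)v$. By Theorem~\ref{Orbit} for $G'$, there is
$\gamma \in G(k)$ such that $B'(k)\gamma\bar v$ is open in $G'(k)\bar v$. Hence
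the $g \in G(k)$ with $g\bar v \in B'(k)\gamma\bar v$ form a non-empty open set.
This set is contained in $B(k)\gamma H(k)$, because the stabilizer of the line
$k\bar v$ in $G(k)$ is contained in $H(k)$.
\end{proof}

%------------------------------------------------------------------

\appendix

\section{Reminder on reductive groups over discrete valuation rings}

We keep the notation of Section~\ref{ORBITS}. The three lemmas below are well
known, and we include proofs to keep the paper self-contained. The first goes
back to Iwahori and Matsumoto \cite{IM} and to Bruhat and Tits \cite[\S4]{BT}.
The proof given here imitates the choice of a largest pivot in the theory of
elementary divisors; compare \cite[\S8]{St}.

\begin{lemma}[Cartan decomposition]\label{Cartan}
Every double coset $\Sigma = G(R)g_0G(R)$ in $G(K)$ contains $\lambda(\pi)$ for
some cocharacter $\lambda$ of $T$.
\end{lemma}

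\begin{proof}
Since $G/B$ is proper and $G \to G/B$ has sections Zariski locally, we have
$G(K) = G(R)B(K)$. Likewise $G(K) = B^-(K)G(R)$. Define $\Delta \in R[G]$ by
letting $\Delta(g)$ be the determinant of
\[
\Lie U \xrightarrow{\ \Ad(g)\ } \Lie G \longrightarrow \Lie G/\Lie B^- = \Lie U.
\]
Then $\Delta(b^-gb) = \Delta(b^-)\Delta(g)\Delta(b)$ for $b^- \in B^-$ and
$b \in B$. Moreover $\Delta(1) = 1$, and $\Delta$ vanishes at representatives of
non-trivial elements of the Weyl group. By the Bruhat decomposition of the
fibers, $\Omega$ is the locus where $\Delta$ is invertible.

The absolute value $|\Delta|$ is bounded on $\Sigma$, as
$(h,h') \mapsto \Delta(hg_0h')$ lies in $R[G \times G][1/\pi]$. It is not
identically zero there, as $\Sigma$ meets $B^-(K)$. Choose $g \in \Sigma$ with
$|\Delta(g)|$ maximal and write $g = u^-tu$ in $\Omega(K)$. Write also
$g = b^-h$ with $b^- \in B^-(K)$ and $h \in G(R)$. As $b^- \in \Sigma$, we have
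\[
|\Delta(b^-)| \leq |\Delta(g)| = |\Delta(b^-)|\,|\Delta(h)|.
\]
So $\Delta(h)$ is a unit, that is, $h \in \Omega(R)$. The $U$-component of $h$
is $u$, hence $u \in U(R)$. Symmetrically $u^- \in U^-(R)$. Thus $t \in \Sigma$,
and $t \in \lambda(\pi)T(R)$ for some $\lambda$.
\end{proof}

The second lemma concerns the modules defined in \eqref{Sections}.

\begin{lemma}\label{Serre}
Let $\mu$ be a dominant character. For large $n$, the module $\Gamma_R(n\mu)$ is
a $G$-lattice with reduction $\Gamma_k(n\mu)$.
\end{lemma}

\begin{proof}
Let $P \supseteq B$ be the parabolic subgroup given by the simple roots
orthogonal to $\mu$. Then $\mu$ defines an ample line bundle $L$ on the smooth
projective $R$-scheme $G/P$, and $\Gamma_C(n\mu) = H^0((G/P)_C,L^n)$
(\cite[II.4.4, II.4.6, II.8.5]{Ja}). In particular $\Gamma_R(n\mu)$ is finitely
generated and torsion free. For large $n$ we have $H^1(G/P,L^n) = 0$ by Serre
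vanishing. Now take global sections in the exact sequence
$0 \to L^n \xrightarrow{\pi} L^n \to L^n/\pi L^n \to 0$.
\end{proof}

The third lemma is Chevalley's construction, which is known to work for flat
subgroups over Dedekind rings (\cite[\S3]{Br}, \cite[Lemma~6.17]{HS}). We need
only a weak form.

\begin{lemma}\label{Chevalley}
Let $H$ be a flat closed subgroup scheme of $G$. There are a $G$-lattice $V$ and
a vector $v \in V$ with $\bar v \neq 0$ such that $H(K^a)$ stabilizes the line
$K^av$ and such that every element of $G(k)$ stabilizing the line $k\bar v$ lies
in $H(k)$.
\end{lemma}

\begin{proof}
Let $I \subseteq R[G]$ be the ideal of $H$ and let $G$ act on $R[G]$ by right
translation. By local finiteness (\cite[I.2.13]{Ja}) some $G$-lattice
$M \subseteq R[G]$ contains a set of generators of $I$. Put $N := M \cap I$. As
$H$ is flat, $M/N \subseteq R[H]$ is torsion free. So $N$ is a direct summand of
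$M$, say of rank $r$. Let $V := \bigwedge^r M$ and let $v$ generate
$\bigwedge^r N$. Then $\bar v \neq 0$.

The group $H(K^a)$ stabilizes $N_{K^a} = M_{K^a} \cap I_{K^a}$ and hence $K^av$.
If $g \in G(k)$ stabilizes $k\bar v$, then it stabilizes the subspace $N_k$ of
$M_k$, and hence the ideal generated by its image in $k[G]$. This is the ideal
of $H_k$. Therefore $H_kg = H_k$ and $g \in H(k)$.
\end{proof}

%==================================================================

\end{document}
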